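\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\numberwithin{equation}{section}
\title[Braiding of parallel sheets and non-isotopy]
{Braiding of parallel sheets and non-isotopy for cuspidal symplectic plane
curves of every large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a braiding operation on plane curves with several parallel sheets,
and apply it to pull-backs of discriminants. This gives infinitely many
non-isotopic irreducible symplectic plane curves with the same numbers of
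nodes and cusps in every degree $m\ge 324$, and in degree $18$ with only $54$
cusps. We also show that isotopy of such curves is algorithmically
undecidable, even when the degree and the numbers of singular points are
fixed.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic curve in $\CP^2$ is called {\it cuspidal} if its only
singularities are positive nodes and ordinary complex cusps. Its {\it type}
is the triple $(m,\kappa,\nu)$ formed by its degree, its number of cusps and
its number of nodes. A basic problem is to classify the curves of a given
type up to isotopy \cite[Question 3.5]{Au}.

In the absence of cusps the answer is now known. Building on the work of
Gromov \cite{Gr}, Siebert and Tian \cite{ST} proved that smooth symplectic
curves of degree at most $17$ are isotopic to complex curves. A recent
preprint of Li, Li and Sun \cite{LLS} proves this for nodal curves of any
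degree; for smooth curves they also refer to an earlier preprint of Gu. In
particular, each type $(m,0,\nu)$ contains finitely many isotopy classes.

Cusps change the situation. By an {\it infinite family} we mean a sequence of
cuspidal symplectic curves of the same type whose complements have pairwise
non-isomorphic fundamental groups. No two of these curves are smoothly
isotopic, and only finitely many are isotopic to complex curves. Moishezon
\cite{Mo} discovered that infinite families exist. Auroux, Donaldson and
Katzarkov \cite{ADK} explained his examples by Luttinger surgery, and related
them to the braiding constructions of Fintushel--Stern \cite{FS} and Smith
\cite{Sm}. These works give infinitely many isotopy classes for one type in
each of the degrees $9p(p-1)$, $p\ge 2$, the smallest type being $(18,81,0)$.
We know of no later work which enlarges this list. More is known when points
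of higher multiplicity are allowed: see Kulikov \cite{Ku}, and the twisted
pencils recently studied by Suciu \cite{Su}.

Our first result is the following.

\begin{theorem}\label{thm:main}
$(a)$ For every $m\ge 324$ there is an infinite family of irreducible
cuspidal symplectic curves of degree $m$. In fact such families exist for at
least $\epsilon m^4$ types of degree $m$, where $\epsilon>0$ is an absolute
constant.

$(b)$ For every $m\ge 18$ divisible by $6$ there is an infinite family of
irreducible curves of type $(m,m^2/6,0)$.

$(c)$ For every $m\ge 18$ there is an infinite family of curves of degree $m$
with exactly $54$ cusps.
\end{theorem}

Since $\kappa+\nu\le m^2/2$, part (a) says that a positive proportion of all
types contain infinitely many isotopy classes. In part (c) the curves of
degree $m>18$ are reducible, and the point is the number of cusps. The type
$(18,54,0)$ lies just outside the classical range $\kappa<3m$ in which
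equisingular deformations of irreducible curves are unobstructed. We expect
the numbers $18$ and $54$ to be optimal, but we have not proved this (see
Remark \ref{rem:open}).

Our second result shows that the classification problem has no algorithmic
solution. Here curves are specified by their braid monodromy factorizations.

\begin{theorem}\label{thm:undec}
For every $m\ge 636$ divisible by $6$, there is an irreducible symplectic
curve $S$ of type $(m,m^2/6,0)$ such that no algorithm decides whether a given
curve of this type is symplectically isotopic to $S$. The same holds for
smooth isotopy, for homeomorphism of pairs, and for Hurwitz equivalence of the
factorizations, with or without global conjugation.
\end{theorem}

Liberman and Teicher \cite{LT} proved that Hurwitz equivalence of arbitrary
tuples of braids is undecidable. In Theorem \ref{thm:undec} the factors are
half-twists and their cubes, and their product is the full twist. As in
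\cite{LT}, the underlying idea is Mihailova's construction \cite{Mi} of
subgroups in a product of two free groups.

The operation that we use is a form of Moishezon's partial conjugation, that
is, of the braiding in \cite{ADK}. The idea of obtaining parallel sheets by
degenerating a pull-back to members of a pencil also comes from those papers,
and the use of discriminants to produce curves with large fundamental groups
goes back to Zariski and to Dolgachev--Libgober \cite{DL}. What we add is a
local form of the operation whose effect on the fundamental group is known
exactly. It requires control of the curve only in a bidisc, so that the degree
of the curve need not be a multiple of that of the pencil.

The operation is described in \S 2. In \S 3 we find complex curves to which it
applies, and the two theorems are proved in \S 4.

\section{Braiding of parallel sheets}

\subsection{Factorizations}
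We view the braid group $B_m$ as the mapping class group of a disc with $m$
marked points. It acts on the fundamental group $F_m$ of the punctured disc,
based at a boundary point. Let $g_1,\dots,g_m$ be a geometric basis of $F_m$,
so that $g_1\cdots g_m$ is the boundary loop. We write $T_{i,j}$ for the full
twist on the strands $i,\dots,j$, with the sign for which
$$T_{i,j}^{-1}(g_l)=(g_i\cdots g_j)\,g_l\,(g_i\cdots g_j)^{-1}
\qquad (i\le l\le j).$$
It fixes the other generators.

A {\it factorization} $U$ is a finite sequence of braids, and $[U]$ denotes
its product. We write $U\cdot V$ for concatenation, $U^q$ for the
concatenation of $q$ copies of $U$, and $cUc^{-1}$ for the result of
conjugating every factor by $c$. Hurwitz equivalence $\sim$ is generated by
the moves $(b,b')\mapsto(bb'b^{-1},b)$ on consecutive factors. It satisfies
\begin{equation}\label{eq:hur}
U\cdot V\sim([U]V[U]^{-1})\cdot U\sim V\cdot([V]^{-1}U[V]),
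\qquad [V]^{-1}V[V]\sim V.
\end{equation}
For the last rule, move each factor of $V$ in turn from the beginning to the
end.

A factorization $\Phi$ is {\it cuspidal} if its product is the positive full
twist of $B_m$ and each factor is a positive half-twist or the square or cube
of one. The braid monodromy of a complex cuspidal curve with respect to a
generic linear projection is such a factorization. We use two standard facts
(see \cite{Mo}, \cite[Theorem 3]{AK} and \cite{KK}, or the survey \cite{Au}).

First, every cuspidal factorization $\Phi$ is the braid monodromy of a
cuspidal symplectic curve $S(\Phi)$ of degree $m$, whose nodes and cusps
correspond to the squares and cubes. Hurwitz equivalent factorizations give
symplectically isotopic curves, and so do globally conjugate ones. The curve
is irreducible if and only if the group generated by the factors permutes the
marked points transitively.

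Second, by the Zariski--van Kampen theorem, the fundamental group $G(\Phi)$ of
the complement of a curve with braid monodromy $\Phi$ is the quotient of $F_m$
by the relations
$$g_1\cdots g_m=1,\qquad b(g)=g\quad(g\in F_m,\ b\text{ a factor of }\Phi).$$
So it only depends on the subgroup generated by the factors. The local
fundamental group at a cusp is $B_3$. Its standard generators are represented
by two elements of $F_m$ which depend only on the corresponding factor, namely
the meridians at the ends of the arc of the half-twist.

\subsection{The braiding construction}
Fix distinct points $z_1,\dots,z_n$ in the interior of
$\D=\{w\in\C,\ |w|\le\frac12\}$, and use them to define $B_n$ and $F_n$, with
base point $-\frac12$. Consider the union of $n$ parallel parabolas
$$P=\bigcup_{j=1}^n\ \{(\xi,y)\in\C^2,\ y^2+\xi-1=z_j\}.$$
Its projection to the $\xi$-axis has $n$ simple critical values $1+z_j$. Join
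them to $0$ by a system of paths in the half-plane $\mathrm{Re}\,\xi>0$, and
let $X$ be the resulting braid monodromy. It consists of $n$ half-twists in
$B_{2n}$. Put $\beta=[X]$.

The points of $P$ above $\xi=0$ lie in the two discs
$\D_\pm=\{\pm\sqrt{1+w},\ w\in\D\}$, which we identify with $\D$ by the
coordinate $w$. For $c,c'\in B_n$, let $(c,c')\in B_{2n}$ be the braid which
acts by $c$ in $\D_+$ and by $c'$ in $\D_-$. Join the two discs to $y=0$ along
the real axis, and join $0$ to the base point along the imaginary axis. This
identifies $F_{2n}$ with $F_n*F_n$. We denote by $g^\pm$ the two copies of
$g\in F_n$; thus $(c,c')$ sends $g^+$ to $c(g)^+$ and $g^-$ to $c'(g)^-$.

\begin{lemma}\label{lem:block}
We have $\beta\,(c,c')\,\beta^{-1}=(c',c)$. The relations imposed on $F_{2n}$
by the factors of $X$ are equivalent to the relations $g^+=g^-$, $g\in F_n$.
\end{lemma}

\proof
The braid $\beta$ is the monodromy along the loop $\xi=1-e^{i\phi}$,
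$0\le\phi\le2\pi$. Along this loop the two discs $y=\pm\sqrt{e^{i\phi}+w}$,
$w\in\D$, remain disjoint and meet $P$ at the points $w=z_j$. At the end they
have been exchanged, together with their parametrizations. This proves the
first claim.

By the affine Zariski--van Kampen theorem, the quotient of $F_{2n}$ by the
relations of $X$ is $\pi_1(\C^2-P)$. In the coordinates $w=y^2+\xi-1$ and $y$
we have $\C^2-P=(\C-\{z_1,\dots,z_n\})\times\C$. So the quotient is $F_n$, and
the quotient map sends both $g^+$ and $g^-$ to $g$.
\endproof

Put $X_c=(c,1)X(c,1)^{-1}$. Lemma \ref{lem:block} gives
\begin{equation}\label{eq:prod}
[X_c]=(c,c^{-1})\,\beta,\qquad [X_c]^2=\beta^2.
\end{equation}
The choice of a subdisc containing $2n$ of $m$ marked points embeds $B_{2n}$
into $B_m$, and we keep the same notation for the images.

\begin{definition}
Let $\Phi=X^{2r+1}\cdot\Phi'$ be a cuspidal factorization in $B_m$. Its
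braiding by $c_1,\dots,c_r\in B_n$ is
$$\Phi(c_1,\dots,c_r)=X_{c_1}^2\cdots X_{c_r}^2\cdot X\cdot\Phi'.$$
\end{definition}

By (\ref{eq:prod}) this is a cuspidal factorization of the same type as
$\Phi$. The following lemma, needed only for Theorem \ref{thm:undec}, shows
that some braidings have no effect. It is a variant of a familiar argument
about subwords with central product (cf.\ \cite[Lemma 6]{Au2}).

\begin{lemma}\label{lem:hur}
Let $\Lambda\subset B_n\times B_n$ be the subgroup generated by the elements
$(c_i,c_i^{-1})$, $1\le i<r$. If $(c,1)\in\Lambda$, then
$\Phi(c_1,\dots,c_{r-1},c)\sim\Phi(c_1,\dots,c_{r-1},1)$.
\end{lemma}

\proof
Let $V$ be one of the blocks $X,X_{c_1},\dots,X_{c_{r-1}}$, and let $U$ be any
factorization with product $\beta^2=[V]^2$. By (\ref{eq:hur}),
$$U\cdot V\sim([V]^2V[V]^{-2})\cdot U\sim V\cdot U.$$
The product of $U'=[V]^{-1}U[V]$ is again $\beta^2$, so we also have
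$U\cdot V\sim V\cdot U'\sim U'\cdot V$. Hence $U$ can be moved freely among
the blocks, and conjugated by any $[V]^{\pm1}$, without changing the blocks.
By (\ref{eq:prod}), the group generated by the elements $[V]$ contains
$\Lambda$. Starting from $U=X^2$ we can therefore reach $X_c^2$.
\endproof

\subsection{Effect on the fundamental group}
Let $\rho:F_n\to G(\Phi)$ be the homomorphism which sends $g$ to the class of
$g^+$.

\begin{proposition}\label{prop:pi1}
The group $G(\Phi(c_1,\dots,c_r))$ is the quotient of $G(\Phi)$ by the
relations $\rho(c_i(g))=\rho(g)$, for $g\in F_n$ and $1\le i\le r$. If
$S(\Phi)$ is irreducible, then so is the braided curve.
\end{proposition}

\proof
One copy of $X$ has been left intact, so every factor of $\Phi$ still occurs
after braiding. Therefore transitivity is preserved, and the new group is the
quotient of $G(\Phi)$ by the relations of the $X_{c_i}$. These are the images
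under $(c_i,1)$ of the relations of $X$. By Lemma \ref{lem:block} they read
$c_i(g)^+=g^-$, and $g^-=g^+$ already holds in $G(\Phi)$.
\endproof

Let $\Gamma$ be a residually finite group. We call a homomorphism
$\psi:F_n\to\Gamma$ {\it admissible} if, for some geometric basis,
$\psi(g_1\cdots g_n)=1$ and no positive power of $\psi(g_1)$ commutes with all
of $\psi(F_n)$.

\begin{proposition}\label{prop:inf}
Let $\Phi=X^3\cdot\Phi'$ be a cuspidal factorization, and let
$\theta:G(\Phi)\to\Gamma$ be a homomorphism such that $\theta\circ\rho$ is
admissible. Then the curves $S(\Phi(T_{2,n}^k))$, $k\ge1$, contain an infinite
family.
\end{proposition}

\proof
Put $g_*=g_2\cdots g_n$. By Proposition \ref{prop:pi1}, the group $G_k$ of the
$k$-th curve is the quotient of $G(\Phi)$ by the commutators
$[\rho(g_*)^k,\rho(g_j)]$, $2\le j\le n$. In particular $G_k$ is a quotient of
$G_{k'}$ when $k$ divides $k'$.

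Fix $k$. Since $\theta\rho(g_*)=\theta\rho(g_1)^{-1}$, one of these
commutators has a non-trivial image in $\Gamma$, and hence in some finite
quotient $H$ of $\Gamma$. The homomorphism $G(\Phi)\to H$ does not factor
through $G_k$, but it factors through $G_{k'}$ for every multiple $k'$ of
$k|H|$. For all such $k'$ we get
$$|\mathrm{Hom}(G_k,H)|<|\mathrm{Hom}(G_{k'},H)|<\infty.$$
Replacing $k$ by $k|H|$ and repeating, we obtain a sequence of pairwise
non-isomorphic groups.
\endproof

\section{Braiding for pull-backs of discriminants}

Give the coordinates of $V=\C^N$ integer weights $e_1,\dots,e_N\ge0$. Let
$\Theta$ be a square-free polynomial on $V$, weighted homogeneous of degree
$m>0$, and let $\Sigma$ be its zero set. We make two assumptions.
\begin{itemize}
\item[(A)] Outside a closed algebraic subset of codimension at least $3$ in
$V$, the hypersurface $\Sigma$ is smooth or locally the product of a node or
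an ordinary cusp with $\C^{N-2}$.
\item[(B)] We are given a homomorphism $\theta_V:\pi_1(V-\Sigma)\to\Gamma$ to
a residually finite group, which is trivial on the orbits of the weighted
circle action.
\end{itemize}
Let $W$ be the vector space of polynomial maps $f=(f_1,\dots,f_N):\C^2\to V$
with $\deg f_i\le e_i$. We also view $f_i$ as a ternary form of degree $e_i$.
Then $\Theta(f)$ is a form of degree $m$; let $D_f\subset\CP^2$ be its zero
set. Below, ``generic'' means belonging to a sufficiently small non-empty
Zariski open subset.

\begin{lemma}
For generic $f$, the curve $D_f$ is cuspidal of degree $m$, and is in general
position with respect to the projection $(x,y)\mapsto x$ and the lines $x=0$,
$x=\infty$. The homomorphism $\theta_V\circ f_*$ descends to a homomorphism
$\theta:\pi_1(\CP^2-D_f)\to\Gamma$.
\end{lemma}

\proof
In each standard affine chart the evaluation map $\C^2\times W\to V$ is a
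submersion, because $W$ contains the constant maps. So a generic $f$ avoids
the subset excluded in (A), and is transverse to the smooth, nodal and
cuspidal loci of $\Sigma$. Hence $\Theta(f)$ is square-free and $D_f$ is
cuspidal. General position is achieved by the action of $GL(3,\C)$ on $W$.

Let $(x_0:y_0:0)\notin D_f$. A meridian of the line at infinity is given, up
to orientation, by $(\lambda x_0,\lambda y_0)$ with $\lambda$ on a large
circle. Its image under $f$ is $\lambda\cdot f(x_0,y_0,\lambda^{-1})$, where
the dot denotes the weighted action. This loop is homotopic in $V-\Sigma$ to
an orbit of the circle, so it is killed by $\theta_V$.
\endproof

Now let $\gamma=(\gamma_1,\dots,\gamma_N):\C\to V$ be a polynomial map such
that $\Theta\circ\gamma$ has $n$ zeros $z_1,\dots,z_n$, all simple. After
rescaling the variable they lie in the interior of $\D$. Put
$\psi=\theta_V\circ\gamma_*:F_n\to\Gamma$. Assume that $q\ge3$ is an integer
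such that
\begin{equation}\label{eq:deg}
q\deg\gamma_i\le e_i\qquad(1\le i\le N),
\end{equation}
and put $t=\lfloor q/2\rfloor$.

\begin{proposition}\label{prop:sheets}
There is a generic $f$ such that the braid monodromy of $D_f$ has the form
$$\Phi=X^q\cdot Y_2^q\cdots Y_t^q\cdot\Phi',$$
where $X,Y_2,\dots,Y_t$ are copies of the factorization $X$ of {\rm\S 2.2}
supported in disjoint subdiscs. Moreover $\theta\circ\rho$ is conjugate to
$\psi$.
\end{proposition}

\proof
Take a large multiple $k(y)$ of a polynomial of degree $t$ with simple roots.
Then $\{|k|\le2^q\}$ consists of $t$ disjoint discs $E_1,\dots,E_t$, on each
of which $k$ is a coordinate. Put
$$h(x,y)=k(y)^2+x^q-1,\qquad f_0=\gamma\circ h.$$
By (\ref{eq:deg}) we have $f_0\in W$. The affine curve $\Theta(f_0)=0$ is the
union of the level sets $h=z_j$, each with multiplicity one. Over $|x|\le2$ it
avoids the boundaries of the $E_i$. In the coordinates $(x,k)$, its part in
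the bidisc $\{|x|\le2\}\times E_i$ is the pull-back of $P$ by $\xi=x^q$. This
part is smooth, and has $nq$ simple vertical tangencies above distinct points
of $0<|x|<2$. Lifting the paths which define $X$ to the $q$ sectors
$\mathrm{Re}\,x^q>0$, we see that its braid monodromy is $X^q$.

Choose a generic $f$ close to $f_0$. In each of the $t$ bidiscs, $D_f$ is a
small deformation of the above curve and has the same braid monodromy. The
rest of $D_f$ may contribute further critical values in $|x|\le2$. Replace
each of our $nq$ paths by $t$ parallel paths, which end at the nearby critical
values coming from the $t$ bidiscs and avoid all other critical values.
Complete these to a system of paths for $D_f$ in which they come first.
Parallel transport over $|x|\le 2$ can be chosen to preserve each $E_i$. So
the first $nqt$ factors are the half-twists computed inside the bidiscs,
whatever the other sheets do. Factors supported in different discs commute,
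and sorting them gives the required form.

Finally, on the disc $\D_+\subset E_1$ in the line $x=0$, the function $h$ is
the coordinate $w$, so that $f_0$ restricts to $\gamma$. On a fixed bouquet of
loops generating $F_n$, the maps $f$ and $f_0$ are homotopic as maps to
$V-\Sigma$. This proves the last claim.
\endproof

\begin{corollary}\label{cor:fam}
Assume that $\psi$ is admissible, and let $(m,\kappa,\nu)$ be the type of the
generic curve $D_f$. Then there is an infinite family of type
$(m,\kappa+i,\nu+j)$ whenever
$$0\le i,j\le(t-1)\lfloor(q-1)/5\rfloor.$$
If the generic $D_f$ is irreducible, then so are the curves in these families.
\end{corollary}

\proof
For $i=j=0$, combine Propositions \ref{prop:sheets}, \ref{prop:inf} and
\ref{prop:pi1}. In general, write $Y_l^q=Y_l\cdot Y_l^{q-1}$ for $2\le l\le t$,
and let $\tau$ be the first factor of $Y_l$. Hurwitz moves allow a factor to
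travel to the left unchanged. So $Y_l^{q-1}$ is equivalent to a factorization
which starts with $q-1$ copies of $\tau$. We can merge some of them into at
most $\lfloor(q-1)/5\rfloor$ cubes and at most as many squares. Doing this for
each $l$, we create $i$ cusps and $j$ nodes. The subgroup generated by the
factors does not change, since one copy of each $Y_l$ is intact. Hence
$G(\Phi)$, $\rho$ and irreducibility are unaffected, and Proposition
\ref{prop:inf} still applies.
\endproof

\section{Non-isotopic cuspidal plane curves}

\subsection{The discriminant of the cusp}
Let $\ell\ge3$ and $m\ge6\ell$. We take $V=\C^3$, with coordinates $(u,v,v')$
of weights $(2\ell,3\ell,m-6\ell)$, and
$$\Theta=(u^3-v^2)\,v'.$$
Assumption (A) holds, the excluded subset being the origin. The generic curve
$D_f$ has $6\ell^2$ cusps, located at $u=v=0$. When $m=6\ell$ it has no other
singular points, and is therefore irreducible.

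The fundamental group of $\C^2-\{u^3=v^2\}$ is $B_3$. Its standard generators
are the loops in the line $u=1$ which go straight from $v=0$ towards $v=\pm1$
and encircle these points. Let $\Gamma=PSL(2,\Z)$ be the quotient of $B_3$ by
its center, and let $a,b\in\Gamma$ be the images of the generators. They have
infinite order and satisfy $(ab)^3=1$. The group $\Gamma$ is residually finite
and has trivial center. Projection to $(u,v)$ defines $\theta_V$, and (B)
holds because orbits of a circle action are central in the fundamental group.

For even $n$, put $\gamma(w)=(1,(3w)^{n/2},1)$, so that
$\Theta\circ\gamma=1-(3w)^n$. The rays from $0$ to the $n$ zeros are mapped
alternately to the segments from $v=0$ to $v=1$ and to $v=-1$. They define a
geometric basis in which
\begin{equation}\label{eq:abab}
(\psi(g_1),\dots,\psi(g_n))=(a,b,a,b,\dots,a,b).
\end{equation}
For $n=6$ this homomorphism is admissible. Condition (\ref{eq:deg}) reads
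\begin{equation}\label{eq:nq}
nq\le6\ell.
\end{equation}

The next lemma is not needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:oka}
If $m=6\ell$ and $f$ is generic, then the kernel of
$\theta:\pi_1(\CP^2-D_f)\to\Gamma$ is central, and the local group of each
cusp maps onto $\Gamma$.
\end{lemma}

\proof
The second claim holds because $(u,v)$ are local coordinates at each cusp. By
a theorem of Oka \cite{Oka}, for generic polynomials $u(x)$ and $v(y)$ in one
variable, the complement of the affine curve $u(x)^3=v(y)^2$ has fundamental
group $B_3$. For degrees $2\ell$ and $3\ell$, the closure of this curve has
$6\ell^2$ cusps and no other singular points, so it is an equisingular
deformation of the generic $D_f$. Hence $\pi_1(\CP^2-D_f)$ is a quotient of
$B_3$. The resulting surjection $B_3\to\Gamma$ kills the center, and so
induces a surjection $\Gamma\to\Gamma$. This is an isomorphism, because
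$\Gamma$ is finitely generated and residually finite. So $\ker\theta$ is the
image of the center of $B_3$.
\endproof

\subsection{The discriminant of canonical curves of genus $4$}
To obtain irreducible curves of arbitrary degree we use a discriminant which
has several gradings, with coprime degrees. Let $V$ be the space of pairs
$F=(Q,C)$ of a quadratic and a cubic form in $u_0,\dots,u_3$. A {\it singular
point} of $F$ is a point of $\CP^3$ where $Q=C=0$ and $dQ,dC$ are linearly
dependent. Let $\Sigma\subset V$ be the set of pairs having a singular point.
Outside $\Sigma$, the equations $Q=C=0$ define a smooth curve of genus $4$.

\begin{lemma}\label{lem:A}
The set $\Sigma$ is an irreducible hypersurface satisfying {\rm(A)}. Its
generic point defines a curve with a single node.
\end{lemma}

\proof
A point of $\CP^3$ and a linear relation between the two differentials impose
five independent linear conditions on $F$. So $\Sigma$ is the image of a
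vector bundle over a $\CP^1$-bundle over $\CP^3$, and is closed and
irreducible. The pairs with a singular point at which $dQ=dC=0$ have
codimension at least $8-3=5$, and we discard them.

Near any other singular point $p$, we solve one of the two equations for an
affine coordinate and substitute into the other. This gives a function
$\varphi(y_1,y_2)$ on a smooth surface germ, depending holomorphically on $F$.
If for instance we solve $Q=0$ for $y_3$, then the first variation of
$\varphi$ is $\dot\varphi=\dot C-(C_{y_3}/Q_{y_3})\,\dot Q$. Quadratic forms,
and likewise cubic forms, restrict surjectively to any subscheme of $\CP^3$ of
length at most $3$. Consequently:
\begin{itemize}
\item[$(*)$] given subschemes of total length at most $3$ in the surface germs
at the singular points of $F$, the restrictions of $\dot\varphi$ to them can
be prescribed arbitrarily by the choice of $\dot F\in V$.
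\end{itemize}

We claim that each of the following occurs in codimension at least $3$:
\begin{itemize}
\item[(i)] three singular points;
\item[(ii)] two singular points, at one of which the Hessian of $\varphi$ is
degenerate;
\item[(iii)] a singular point with zero Hessian;
\item[(iv)] a singular point with Hessian of rank one which is not an
ordinary cusp.
\end{itemize}
By generic smoothness, it is enough to consider holomorphic arcs of pairs $F$
with marked singular points of the given kind, and to find three independent
linear conditions on $\dot F$ which depend only on the initial point of the
arc. Differentiating $\varphi(p)=0$ and $d\varphi(p)=0$ along the arc, we find
that $\dot\varphi(p)=0$ and that $d\dot\varphi(p)$ vanishes on the kernel of
the Hessian. By $(*)$ this settles (i), (ii) and (iii). In case (iv), the
splitting lemma with parameters gives $\varphi=\eta^2+\chi(y_1)$ along the
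arc, where $(y_1,\eta)$ are local coordinates and $\chi$ vanishes to order at
least $4$ at the marked point. If $y_1(p)=0$ initially, it follows that
$\dot\varphi\in(\eta,y_1^3)$. This ideal has colength $3$, and it equals
$(\partial\varphi/\partial y_2,y_1^3)$, which depends only on the initial
point. The claim follows from $(*)$.

Every remaining point of $\Sigma$ defines a curve with one node, two nodes or
one cusp, and no other singularities. The Tjurina schemes then have total
length at most $2$. By $(*)$, the germ of $V$ at such a point submerses onto
the product of the bases of the semi-universal deformations of the
singularities, and $\Sigma$ is the preimage of the discriminant. In the three
cases this discriminant is a point in $\C$, a node in $\C^2$ and a cusp in
$\C^2$. Since curves with one node exist, this proves the lemma.
\endproof

Let $\Theta$ be an irreducible equation of $\Sigma$. It is homogeneous in $Q$
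and in $C$ separately. A generic line in $V$ along which only $Q$ varies
defines a Lefschetz pencil of genus $4$ on a smooth cubic surface, with $12$
base points. Comparing Euler characteristics, we find that it has
$9+12-2(-6)=33$ singular members. If only $C$ varies, we get a pencil on a
smooth quadric with $4+18-2(-6)=34$ singular members. So $\Theta$ has bidegree
$(33,34)$. Since $\Sigma$ is invariant under $GL(4,\C)$, a linear substitution
multiplies $\Theta$ by a power of its determinant. Scalar substitutions show
that the exponent is $(2\cdot33+3\cdot34)/4=42$.

Given integers $d_2,d_3,s\ge0$, we give the coefficient of the monomial
$u_0^{i_0}\cdots u_3^{i_3}$ the weight $d_2+si_3$ in $Q$, and the weight
$d_3+si_3$ in $C$. Then $\Theta$ is weighted homogeneous of degree
\begin{equation}\label{eq:m}
m=33d_2+34d_3+42s.
\end{equation}
Let $\theta_V:\pi_1(V-\Sigma)\to\Gamma=Sp(8,\Z)$ be the monodromy on the first
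homology of the curves. Along an orbit of the circle action, the curve is
moved by a closed loop of projective transformations. Hence (B) holds.

\begin{lemma}\label{lem:irr}
If $\max(d_2,d_3)\ge1$, then the generic curve $D_f$ is irreducible.
\end{lemma}

\proof
We assume that $d_3\ge1$; otherwise exchange the roles of $Q$ and $C$. Write
$f=(f',f'')\in W'\oplus W''$ for the quadratic and cubic parts. The points of
$\Sigma$ at which $Q$ is singular have codimension $2$ in $V$. So for generic
$f$, all but finitely many points of $D_f$ lie in the open set $U\subset\C^2$
over which the quadric $f'$ is smooth. Fix a generic $f'$.

For $p\in U$, the cubics $C$ with $\Theta(f'(p),C)=0$ form an irreducible
hypersurface, since they are the image of a vector bundle over the smooth
quadric. All the weights of the cubic part are positive, so the values of
$f''$ at two distinct points can be chosen independently. Consider the variety
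of triples $(p,p',f'')$ where $p\ne p'$ lie in $U\cap D_f$. Its fibers over
the pairs $(p,p')$ are irreducible of dimension $\dim W''-2$. Hence it has
only one component of dimension $\dim W''+2$. If $D_f$ were reducible for
generic $f''$, there would be at least two, according to whether or not $p$
and $p'$ lie on the same component of $D_f$.
\endproof

Let $\gamma$ be one of the two generic lines considered above: we let $Q$ vary
if $d_2\ge d_3$, and $C$ otherwise. Then (\ref{eq:deg}) holds with
$q=\max(d_2,d_3)$.

\begin{lemma}\label{lem:adm}
The homomorphism $\psi=\theta_V\circ\gamma_*$ is admissible.
\end{lemma}

\proof
The member of the pencil at infinity is smooth, so $\psi(g_1\cdots g_n)=1$.
The element $\psi(g_j)$ is the transvection in a vanishing cycle $v_j$. These
cycles span the first homology of the fiber, because the surface is simply
connected. We can therefore choose the geometric basis so that $v_1\ne0$, and
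then $v_1\cdot v_j\ne0$ for some $j$. For $k\ge1$ the vector
$\psi(g_1)^kv_j=v_j\pm k(v_1\cdot v_j)v_1$ differs from $\pm v_j$. So
$\psi(g_1)^k$ does not commute with $\psi(g_j)$.
\endproof

\subsection{Proof of Theorem \ref{thm:main}}
For parts (b) and (c) we use \S 4.1 with $n=6$ and $q=3$. Condition
(\ref{eq:nq}) holds for all $\ell\ge3$. Corollary \ref{cor:fam} gives (b) when
we take $m=6\ell$, and gives (c) when we take $\ell=3$ and any $m\ge18$.

For part (a), let $m\ge324$. Write $m=33m_1+m_0$ with $0\le m_0\le32$, and
$m_0=9s+d_3$ with $0\le d_3\le8$. Put $d_2=m_1-s-d_3$. Then (\ref{eq:m})
holds. We always have $s+d_3\le10$, so $d_2\ge0$ if $m_1\ge10$. Otherwise
$m_1=9$ and $m_0\ge27$; then $s=3$ and $d_3\le5$, and again $d_2\ge0$. If
$d_3\le2$, then $d_2\ge9-3-2=4$. Thus in all cases
$$q=\max(d_2,d_3)\ge\max\bigl(3,\tfrac{m}{33}-11\bigr).$$
By Lemmas \ref{lem:A}, \ref{lem:irr} and \ref{lem:adm}, Corollary
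\ref{cor:fam} applies. It gives infinite families of irreducible curves for
$$\Bigl(1+\bigl(\lfloor q/2\rfloor-1\bigr)\lfloor(q-1)/5\rfloor\Bigr)^2$$
types of degree $m$. This number is at least $\epsilon m^4$ for a suitable
constant $\epsilon>0$. \qed

\subsection{Proof of Theorem \ref{thm:undec}}
Let $m=6\ell\ge636$. We use \S 4.1 with $n=8$ and $q=79$, which satisfy
(\ref{eq:nq}). Proposition \ref{prop:sheets} gives a cuspidal factorization
$\Phi=X^{79}\cdot\Phi'$ of an irreducible curve of type $(m,m^2/6,0)$. We can
braid it by any $39$ elements of $B_8$. Put $G=G(\Phi)$. After conjugating
$\theta$, we may assume that $\theta\circ\rho$ is given by (\ref{eq:abab}).

We first construct braids which impose prescribed relations on $G$. By Lemma
\ref{lem:oka}, conjugation by an element of $\Gamma$ is a well-defined
automorphism of $G$. For $\eta\in\Gamma$, define $\rho_\eta:F_8\to G$ by
$$\rho_\eta(g_i)=\eta\,\rho(g_i)\,\eta^{-1}\quad(2\le i\le7),\qquad
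\rho_\eta(g_i)=\rho(g_i)\quad(i=1,8).$$
Let $B_8$ act on $\mathrm{Hom}(F_8,G)$ by $c\cdot\rho'=\rho'\circ c^{-1}$. The
homomorphism $\theta\circ\rho_\eta$ sends the products
$$g_1\cdots g_7,\qquad g_2\cdots g_8,\qquad g_2\cdots g_6,\qquad
g_3\cdots g_7$$
to $a$, $b$, $\eta a^{-1}\eta^{-1}$ and $\eta b^{-1}\eta^{-1}$ respectively.
Conjugation by these elements fixes the images under $\rho_\eta$ of $g_1$,
$g_8$, $g_7$ and $g_2$ respectively. It follows that
\begin{equation}\label{eq:act}
\begin{aligned}
T_{1,7}\cdot\rho_\eta&=\rho_{a\eta},&\qquad
T_{2,8}\cdot\rho_\eta&=\rho_{b\eta},\\
T_{2,6}\cdot\rho_\eta&=\rho_{\eta a^{-1}},&
T_{3,7}\cdot\rho_\eta&=\rho_{\eta b^{-1}}.
\end{aligned}
\end{equation}

Let $L$ be the free group on two letters $\mathsf a,\mathsf b$, and let
$r\mapsto\bar r$ be the map $L\to\Gamma$ which sends them to $a,b$. Define
homomorphisms $\lambda,\mu:L\to B_8$ by
$$\lambda(\mathsf a)=T_{1,7},\quad\lambda(\mathsf b)=T_{2,8},\qquad
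\mu(\mathsf a)=T_{2,6},\quad\mu(\mathsf b)=T_{3,7}.$$
Their images commute, because the intervals involved are nested. So
$\delta(r)=\lambda(r)\mu(r)$ is also a homomorphism. By (\ref{eq:act}), for
all $r,r'\in L$ we have
$$\lambda(r)\delta(r')\cdot\rho=\rho_{\bar r}.$$
The elements $\rho(g_2),\rho(g_3)$ generate $G$ modulo its center. So, by
Proposition \ref{prop:pi1}, the effect of braiding by $\lambda(r)\delta(r')$
is exactly to make the lifts of $\bar r$ to $G$ central.

We now choose the relations. By Borisov \cite{Bo}, there is a finitely
presented group $A$ with $12$ relators and unsolvable word problem. Every
countable group embeds in a quotient of $PSL(2,\Z)$ \cite{Ne}. Fix an
embedding of the free product $A*\langle\zeta\rangle$, with $\zeta$ of
infinite order, into a quotient $\Gamma'$ of $\Gamma$. Lift $\zeta$ and the
generators of $A$ to $L$. By substitution, each word $\omega$ in these
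generators then gives an element $\hat\omega\in L$. Let $r_1,\dots,r_{12}\in L$
be obtained in this way from the relators of $A$, and let $M\subset L$ be
their normal closure. Note that $M$ maps trivially to $\Gamma'$.

Let $\mathbf c$ be the list of the $38$ braids
$$\delta(\mathsf a),\quad\delta(\mathsf b),\quad\lambda(r_j),\quad
\lambda(r_j)\delta(\mathsf a),\quad\lambda(r_j)\delta(\mathsf b)
\qquad(1\le j\le12).$$
For a word $\omega$ in the generators of $A$, put
$$\Phi_\omega=\Phi\bigl(\mathbf c,\lambda([\hat\omega,\hat\zeta])\bigr).$$
This factorization is computable from $\omega$, since all the other data are
finite and fixed. The empty word gives $\Phi_1=\Phi(\mathbf c,1)$, and we set
$S=S(\Phi_1)$. All these curves are irreducible of type $(m,m^2/6,0)$. Each of
the equivalence relations in Theorem \ref{thm:undec} is implied by Hurwitz
equivalence and implies homeomorphism of pairs. So the theorem follows from
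the next statement.

\begin{proposition}
If $\omega=1$ in $A$, then $\Phi_\omega\sim\Phi_1$. Otherwise the pairs
$(\CP^2,S(\Phi_\omega))$ and $(\CP^2,S)$ are not homeomorphic.
\end{proposition}

\proof
Let $\Lambda$ be generated by the elements $(c,c^{-1})$ with $c$ in the list
$\mathbf c$, and let $M'=\{r\in L,\ (\lambda(r),1)\in\Lambda\}$. For
$e\in\{\mathsf a,\mathsf b\}$, conjugation by $(\delta(e),\delta(e)^{-1})$
takes $(\lambda(r),1)$ to $(\lambda(ere^{-1}),1)$. Using also the inverse
element, we see that $M'$ is a normal subgroup of $L$. With $c=\lambda(r_j)$
and $c'=\delta(e)$, the group $\Lambda$ contains
$$(c',c'^{-1})\,(c,c^{-1})\,(cc',(cc')^{-1})^{-1}
=(c'cc'^{-1}c^{-1},1)=(\lambda([e,r_j]),1).$$
So each $r_j$ is central in $L/M'$, and $[M,L]\subset M'$. If $\omega=1$ in
$A$, then $\hat\omega\in M$ and $[\hat\omega,\hat\zeta]\in M'$. Lemma
\ref{lem:hur} now gives $\Phi_\omega\sim\Phi_1$.

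Assume next that $\omega\ne1$ in $A$. The group $G(\Phi_1)$ is obtained from
$G$ by making the lifts of the $\bar r_j$ central, so it maps onto $\Gamma'$.
The group $G(\Phi_\omega)$ is the further quotient in which the lifts of the
image of $[\hat\omega,\hat\zeta]$ in $\Gamma$ are central. The factorizations
$\Phi$, $\Phi_1$ and $\Phi_\omega$ have the same cubes. For each cube $p$ we
thus have homomorphisms
$$B_3\longrightarrow G\longrightarrow G(\Phi_1)\longrightarrow
G(\Phi_\omega),$$
which describe the local groups of the corresponding cusps. Let
$K_p\subset K'_p$ be the kernels of the maps from $B_3$ to the last two
groups.

By Lemma \ref{lem:oka}, there are $\sigma,\sigma'\in B_3$ with the same images
in $\Gamma$ as $[\hat\omega,\hat\zeta]$ and $\hat\zeta$. Their commutator lies
in $K'_p$. It does not lie in $K_p$, because its image in $\Gamma'$ is
$[[\omega,\zeta],\zeta]$, a non-trivial element of $A*\langle\zeta\rangle$.
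Hence $K_p\subsetneq K'_p$ for every $p$.

A homeomorphism of pairs matches the cusps, which are the points where the
curves are not locally flat, and identifies their local groups. So each $K'_p$
would be the image of some $K_{p'}$ under an automorphism of $B_3$. Iterating,
and using that there are finitely many cusps, we would find a cusp $p$ and an
automorphism $\alpha$ with $K_p\subsetneq\alpha(K_p)$. But the outer
automorphism group of $B_3$ has order $2$ \cite{DG}, and $K_p$ is normal. So
$\alpha^2(K_p)=K_p$, a contradiction.
\endproof

\begin{remark}\rm
Lemma \ref{lem:oka} identifies the groups in Theorem \ref{thm:main}(b). The
group $G_k$ in the proof of Proposition \ref{prop:inf} is obtained by making
the $k$-th power of a meridian central, so it is a central extension of the
$(2,3,k)$ triangle group. These groups are infinite for $k\ge6$, whereas
Moishezon's twisted curves with $p\ge3$ have finite groups. The group of the
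curve $S$ has unsolvable word problem, since $\omega=1$ in $A$ if and only if
lifts of $\hat\omega$ and $\hat\zeta$ commute in $G(\Phi_1)$. In particular it
is not residually finite.
\end{remark}

\begin{remark}\label{rem:open}\rm
We have not been able to decide whether infinite families exist in degree at
most $17$, or with fewer than $54$ cusps. There is some algebraic evidence
that they do not. The obstruction space for equisingular deformations of a
complex cuspidal curve of degree $m$ is dual to the space of syzygies of
degree $m-5$ among the partial derivatives of its equation. There are no
syzygies of degree less than $\frac56m-2$ \cite[Theorem 2.1]{DS}, so the
obstruction space vanishes for $m\le17$. For an irreducible curve it also
vanishes when $\kappa<3m$. The type $(18,54,0)$ is the first to escape both
conditions. These statements do not by themselves imply finiteness for
symplectic curves.

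We also make no claim that the bounds $324$ and $636$ are sharp. Our
construction gives irreducible families in all degrees $m\ge18$ divisible by
$6$, and in all degrees of the form (\ref{eq:m}) with $\max(d_2,d_3)\ge3$. It
says nothing, for example, about irreducible curves of degree $19$.
\end{remark}

\end{document}
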